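\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{theor}{Theorem}
\numberwithin{theor}{section}
\newtheorem{cor}{Corollary}
\numberwithin{cor}{section}
\newtheorem{probl}{Problem}
\numberwithin{probl}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\orc}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Call}{\mathsf{Build}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\uacf}{\overline{AC}_{\F}}
\DeclareMathOperator{\lacf}{\underline{AC}_{\F}}

\title[The exact range of Brudno's theorem]{The exact range of Brudno's theorem for amenable group actions}
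\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alpeev proved that, along modest tempered F\o lner sequences, the entropy of a shift-action of a computable amenable group is given by the asymptotic Kolmogorov complexity of its points. We determine all F\o lner sequences for which this is true. Both the measure and the topological version hold if and only if the sequence is modest and satisfies a Tauberian condition. For these sequences the measure version holds at every Martin-L\"of random point. Without ergodicity, the asymptotic complexity of a random point still exists, but it may be far below the entropy of the empirical measure of the point, even for the group $\Z$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Kolmogorov complexity $C(t)$ of a finite object $t$ is the length of its shortest description. Brudno \cite{Br83} discovered that the complexity per symbol of a typical point of an ergodic shift-action of $\Z$ equals the entropy of the action, and that the largest complexity per symbol found in a subshift equals its topological entropy. Simpson \cite{Si15} carried the topological statement over to $\Z^d$, Moriakov \cite{Mo15} treated groups with computable F\o lner monotilings, and Alpeev \cite{A18} treated all computable amenable groups.

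Let us recall the setting. Throughout, $G$ is an infinite computable amenable group and $\F=(F_n)$ is a F\o lner sequence: $|gF_n\setminus F_n|=o(|F_n|)$ for every $g\in G$. The sequence is {\em modest} if $C(F_n)=o(|F_n|)$, and {\em tempered} if $|\bigcup_{i<n}F_i^{-1}F_n|=O(|F_n|)$. For a finite set $A$, the group acts on $A^G$ by $(gx)(h)=x(hg)$. We write $x_F$ for the restriction of $x$ to $F$ and $[x_F]$ for the corresponding cylinder. The {\em upper} and {\em lower asymptotic complexities} of $x$ are
\[
\uacf(x)=\limsup_{n\to\infty}\frac{C(x_{F_n})}{|F_n|},\qquad
\lacf(x)=\liminf_{n\to\infty}\frac{C(x_{F_n})}{|F_n|}.
\]
Theorems 1.1 and 1.2 of \cite{A18} establish both of Brudno's statements for modest tempered sequences. Our first result replaces temperedness by the optimal hypothesis.

Call $\F$ {\em Tauberian} if for every $\eps>0$ there is a constant $c(\eps)$ such that
\begin{equation}\label{eq: tauberian}
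\big|\{h\in G:\ |F_nh\cap E|>\eps|F_n|\text{ for some }n\}\big|\le c(\eps)|E|
\end{equation}
for all finite $E\subset G$. The condition and its name come from the theory of maximal operators, see e.g.\ \cite{HP16}. Every tempered sequence is Tauberian, and the converse fails already for rectangles in $\Z^2$ (Section \ref{sec: tauberian}).

\begin{theor}\label{thm: main}
The following are equivalent.
\begin{enumerate}
\item The sequence $\F$ is modest and Tauberian.
\item For every finite $A$ and every ergodic invariant measure $\mu$ on $A^G$,
\[
\lacf(x)=\uacf(x)=\h(\mu)\quad\text{for $\mu$-a.e.\ }x.
\]
\item For every finite $A$, every non-empty subshift $X\subset A^G$ contains a point $y$ with
\[
\lacf(y)=\uacf(y)=\h^{top}(X).
\]
\end{enumerate}
\end{theor}

Here $\h(\mu)$ is the Kolmogorov-Sinai entropy and $\h^{top}(X)$ is the topological entropy. The proof does not use the Shannon-McMillan-Breiman theorem, which Lindenstrauss \cite{L01} proved for tempered sequences. It yields the exact range of that theorem as well.

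\begin{cor}\label{cor: smb}
Let $(F_n)$ be a F\o lner sequence with $|F_n|/\log n\to\infty$ in an arbitrary countable amenable group. The Shannon-McMillan-Breiman theorem holds along $(F_n)$ for all ergodic actions and finite partitions if and only if $(F_n)$ is Tauberian.
\end{cor}

Alpeev asked whether his measure theorem holds at Martin-L\"of random points \cite[Problem 1.1]{A18}. To state the answer, call a function $N:\N\to\N$ a {\em gauge} for $\F$ if there is a constant $\kappa$ such that
\begin{equation}\label{eq: gauge}
|F_i^{-1}F_n|\le\kappa|F_n|\quad\text{whenever }n\ge N(i).
\end{equation}
Every F\o lner sequence has a gauge, and a tempered one has the gauge $N(i)=i+1$.

\begin{theor}\label{thm: random}
Let $\F$ be modest and Tauberian, and let $\mu$ be an ergodic invariant measure on $A^G$. Let $\orc$ be an oracle which computes $\mu$, $\F$ and a gauge for $\F$. If $x$ is Martin-L\"of random for $\mu$ relative to $\orc$, then
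\[
\lacf(x)=\uacf(x)=\lim_{n\to\infty}\frac{-\log\mu[x_{F_n}]}{|F_n|}=\h(\mu).
\]
In particular, no oracle is needed if $\mu$ is computable and $\F$ is computable, modest and tempered.
\end{theor}

The complexity in this statement is not relativized. Access of the tests to $\F$ cannot be dropped, even for tempered sequences (Proposition \ref{prop: oracle needed}).

In the classical one-dimensional setting, Theorem \ref{thm: random} is due to V'yugin \cite{V98}, Hochman \cite{Hoc09} and Hoyrup \cite{Hoy12}. Moriakov \cite{Mo17} proved an ergodic theorem for semicomputable functions at random points along two-sided tempered F\o lner sequences; our sequences are only one-sided. Day \cite[Lemma 5 and Theorem 7]{D18} states the conclusion of Theorem \ref{thm: random} for computable measures and computable tempered sequences exhausting the group. The test constructed there controls the information function only along a subsequence, and we do not rely on that statement.

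It remains to ask whether ergodicity can be removed. Write $\mu_x$ for the weak limit of the empirical measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{gx}$, when it exists. One would like the asymptotic complexity of every random point to exist and to equal $\h(\mu_x)$. The first half of this is true and the second is false. Call $\F$ {\em effective} if it is computable and, given $g\in G$ and a rational $\eps>0$, one can compute an index beyond which $|gF_n\setminus F_n|<\eps|F_n|$.

\begin{theor}\label{thm: nonergodic}
Let $\F$ be effective, modest and Tauberian, and let $\mu$ be a computable invariant measure on $A^G$. For every Martin-L\"of random $x$ the measure $\mu_x$ exists, and
\[
\lacf(x)=\uacf(x)\le\h(\mu_x).
\]
For $\mu$-a.e.\ $x$ the last inequality is an equality.
\end{theor}

\begin{theor}\label{thm: counterexample}
Let $G=\Z$ and $F_n=[-n,n]$. For every $\eps>0$ there are a computable invariant measure on $\{0,1\}^\Z$ and a point $x$, Martin-L\"of random for it, such that
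\[
\uacf(x)\le\eps\quad\text{and}\quad\h(\mu_x)\ge1-\eps.
\]
\end{theor}

For intervals in $\Z$, the convergence in Theorem \ref{thm: nonergodic} follows from upcrossing inequalities \cite{V98,Hoc09}; see \cite{Mo16} for groups of polynomial growth. Gabor \cite{Ga19} showed that along general tempered sequences the number of fluctuations of ergodic averages can have an arbitrarily heavy tail. We therefore count only fluctuations between well separated scales.

Our basic tool combines Kieffer's random order \cite{Ki75} with the sandwich argument of Algoet and Cover \cite{AC88}. It places the complexity of a pattern between two ergodic sums of {\em bounded} functions, which is why \eqref{eq: tauberian} suffices. The resulting lower and upper bounds are Propositions \ref{prop: lower} and \ref{prop: upper}. The necessity of \eqref{eq: tauberian} is Proposition \ref{prop: necessity}. Theorems \ref{thm: nonergodic} and \ref{thm: counterexample} are proved in the last two sections. One point is left open.

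\begin{probl}
For non-tempered sequences, does Theorem \ref{thm: random} remain true if the oracle is not required to compute a gauge?
\end{probl}

\section{Preliminaries}

Logarithms are binary. A {\em pattern} is an element of $A^F$ for a non-empty finite $F\subset G$. A function on $A^G$ is {\em local} if it depends on finitely many coordinates. A local function with rational values is a finite object.

\subsection{Kolmogorov complexity and randomness}
See \cite{DH10} and \cite{SUV} for the facts in this subsection. The prefix complexity $K$ satisfies $\sum_t2^{-K(t)}\le1$ and $|K-C|=O(\log(C+2))$. So it may replace $C$ in the definitions of modesty and of asymptotic complexity. By the coding theorem, if $q\ge0$ is a computable function on patterns and $\sum_{t\in A^F}q(t)\le1$ for each $F$, then
\begin{equation}\label{eq: coding}
K(t)\le K(F)-\log q(t)+O(1)\qquad(t\in A^F).
\end{equation}

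Let an oracle $\orc$ compute the $\mu$-measures of cylinders. A point $x$ is {\em Martin-L\"of random} for $\mu$ relative to $\orc$ if $\tau(x)<\infty$ for every $\mu$-integrable function $\tau\ge0$ which is lower semicomputable relative to $\orc$. In particular, given uniformly effectively open sets with summable measures, a random point lies in only finitely many of them. Put $I_F(x)=-\log\mu[x_F]$. The relativized complexity satisfies $K^\orc\le K+O(1)$, and at a random point
\begin{equation}\label{eq: levin}
I_F(x)-O(1)\le K^\orc(x_F)\le I_F(x)+K(F)+O(1)
\end{equation}
uniformly in $F$. The first inequality comes from $\tau(x)=\sum_F2^{I_F(x)-K^\orc(x_F)}$, and the second from the relativized form of \eqref{eq: coding}.

\subsection{Actions and entropy}
For a function $f$ on a $G$-space put
\[
\Sigma_Ff(x)=\sum_{g\in F}f(gx),\quad M_Ff=\frac{\Sigma_Ff}{|F|},\quad M_n=M_{F_n},\quad M^*f=\sup_nM_nf.
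\]
We use the following standard facts, valid along every F\o lner sequence (see \cite{KL16}). For an ergodic action, $M_nf\to\int f$ in $L^2$ for all $f\in L^2$. For an invariant measure $\mu$ on $A^G$ we have $\h(\mu)=\lim_n|F_n|^{-1}\int I_{F_n}\,d\mu$, and this is an affine function of $\mu$. The topological entropy of a non-empty subshift is the maximum of $\h(\mu)$ over its invariant measures, and the maximum is attained at an ergodic measure.

\subsection{Random order}\label{subsec: order}
Fix an invariant measure $\mu$ on $A^G$ and an integer $b\ge1$, and put
\[
\rho=2^{1-b}|A|.
\]
Let $L_m$ consist of the first $m$ elements of $G$, the identity being the first. Let $\omega=(\omega(g))_{g\in G}$ be independent labels, uniform in $[0,1]$, on which $G$ acts by the shift. Put $P_\omega=\{g:\omega(g)<\omega(1_G)\}$.

Denote by $p_m(a\mid x,\omega)$ the $\mu$-conditional probability of the letter $a$ at $1_G$, given the restriction of $x$ to $L_m\cap P_\omega$. If the condition has measure zero, we set it to $1/|A|$. For fixed $\omega$ and $a$ this is a martingale in $m$. Its limit $p_\infty(a\mid x,\omega)$ is the conditional probability given the restriction of $x$ to $P_\omega$. For $m\le\infty$ define
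\[
p_m(x,\omega)=p_m(x(1_G)\mid x,\omega),\qquad
\varphi_m(x)=\expect_\omega\min\{b,-\log p_m(x,\omega)\}.
\]
For finite $m$ the function $\varphi_m$ is local. By invariance, $p_m(gx,g\omega)$ is the conditional probability of $x(g)$ given those coordinates in $L_mg$ whose labels are less than $\omega(g)$.

\begin{lem}\label{lem: phi}
We have $\varphi_m\to\varphi_\infty$ a.e.\ and $\h(\mu)-\rho\le\int\varphi_\infty\,d\mu\le\h(\mu)$. For every increasing sequence $(m_j)$,
\begin{equation}\label{eq: oscillation}
\sum_j\Big\|\max_{m_j\le m\le m_{j+2}}|\varphi_m-\varphi_{m_j}|\Big\|_2^2<\infty.
\end{equation}
\end{lem}
\begin{proof}
The convergence follows from the martingale convergence theorem, Fubini's theorem and bounded convergence.

For finite $L$ let $h_L$ be the mean over $\omega$ of the conditional entropy of $x(1_G)$ given the coordinates in $L\cap P_\omega$. It decreases as $L$ grows. The chain rule in the order of the labels gives $\int I_F\,d\mu=\sum_{g\in F}h_{Fg^{-1}}$. For fixed $L$, all but $o(|F_n|)$ elements $g\in F_n$ satisfy $L\subset F_ng^{-1}$. Hence $h_{L_m}\to\h(\mu)$, which is Kieffer's formula. Further, $-\log p_m>s$ has probability at most $|A|2^{-s}$. Integrating over $s\ge b$ gives $h_{L_m}-\rho\le\int\varphi_m\,d\mu\le h_{L_m}$.

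By Doob's $L^2$ inequality and the orthogonality of martingale increments, the sum in \eqref{eq: oscillation} is at most $8$ if $\varphi_m$ is replaced by $p_m(a\mid\cdot,\omega)$. The function $p\mapsto\min\{b,-\log p\}$ is Lipschitz on $[0,1]$. So \eqref{eq: oscillation} follows by summing over $a$ and applying Jensen's inequality in $\omega$.
\end{proof}

\section{Tauberian F\o lner sequences}\label{sec: tauberian}

We begin with the usual transference argument.

\begin{lem}\label{lem: maximal}
Inequality \eqref{eq: tauberian} holds for all finite $E$ if and only if
\begin{equation}\label{eq: maximal}
\mu\{M^*\one_U>\eps\}\le c(\eps)\mu(U)
\end{equation}
for every probability measure preserving action of $G$ and every measurable set $U$.
\end{lem}
\begin{proof}
Assume \eqref{eq: tauberian}. Put $D=F_1\cup\dots\cup F_k$, and for a point $y$ let $E=\{g\in DF_i:gy\in U\}$. At most $c(\eps)|E|$ elements $h\in F_i$ satisfy $\max_{n\le k}M_n\one_U(hy)>\eps$. Integration in $y$ gives
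\[
|F_i|\,\mu\Big\{\max_{n\le k}M_n\one_U>\eps\Big\}\le c(\eps)|DF_i|\,\mu(U).
\]
Let $i\to\infty$ and then $k\to\infty$.

Conversely, let $B$ be a finite subset of the set on the left of \eqref{eq: tauberian}. Let $Y\subset G$ contain each element independently with probability $p$, and let $U$ be the event $1_G\in EY$. If $Y$ meets $B^{-1}$, then $M^*\one_U(Y)>\eps$. So $1-(1-p)^{|B|}\le c(\eps)p|E|$. Divide by $p$ and let $p\to0$.
\end{proof}

For a tempered sequence, $\mu\{M^*f>\eps\}\le c\|f\|_1/\eps$ with $c$ depending only on the sequence \cite[Section 3]{L01}. Thus tempered sequences are Tauberian. For an example in the other direction, list in any order the rectangles $[0,k)\times[0,l)\subset\Z^2$ with $k\le l^2$ and $l\le k^2$. This is a modest F\o lner sequence. It is Tauberian, because its maximal operator is dominated by the composition of two one-dimensional maximal operators and so is bounded on $\ell^2$. The pairs of rectangles $k\times k^2$ and $k^2\times k$ show that it is not tempered.

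In the rest of this section $\F$ is Tauberian, $\mu$ is ergodic, $\orc$ computes $\mu$, $\F$ and a gauge $N$, and $x$ is random relative to $\orc$. Computability is understood relative to $\orc$.

\begin{lem}\label{lem: solovay}
If $(w_j)$ is a computable sequence of local functions with rational values in $[0,1]$ and $\sum_j\int w_j\,d\mu<\infty$, then $M^*w_j(x)\to0$.
\end{lem}
\begin{proof}
Take a rational $\delta>0$. The sets $\{M^*w_j>2\delta\}$ are uniformly effectively open. Since $w_j\le\delta+\one_{\{w_j>\delta\}}$, their measures are at most $c(\delta)\delta^{-1}\int w_j\,d\mu$. So $x$ lies in finitely many of them.
\end{proof}

\begin{lem}\label{lem: generic}
We have $\mu_x=\mu$.
\end{lem}
\begin{proof}
Let $f$ be the indicator of a cylinder. By the mean ergodic theorem, a search finds indices $i_j$ and rationals $r_j\in[0,1]$ such that $w_j=|M_{i_j}f-r_j|$ has integral less than $2^{-j}$. Then $r_j\to\int f\,d\mu$. For fixed $j$, the F\o lner property gives $M_nM_{i_j}f-M_nf\to0$ uniformly. Hence $\limsup_n|M_nf(x)-r_j|\le M^*w_j(x)$, and Lemma \ref{lem: solovay} applies.
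\end{proof}

The next lemma allows the averaged set to grow with $n$. It takes the place of the ergodic theorem for effectively open sets used in \cite{Hoy12}.

\begin{lem}\label{lem: diagonal}
Let $U_1\subset U_2\subset\dots$ be a computable sequence of clopen sets with $\mu(\bigcup_nU_n)<\eta$, where $\eta$ is rational. Then, with $\kappa$ from \eqref{eq: gauge},
\[
\limsup_{n\to\infty}M_n\one_{U_n}(x)\le2\kappa\eta.
\]
\end{lem}
\begin{proof}
We define a computable sequence $1=n_1<n_2<\dots$. Given $n_j$, put $V=U_{n_j}$. By the mean ergodic theorem, a search finds $i$ such that $\Gamma=\{M_i\one_V\le\eta\}$ has measure greater than $1-2^{-j}$. Let $B_j$ be the set of $y$ such that $s^{-1}y\notin\Gamma$ for more than half of the elements $s\in F_i$. This set is clopen, and $\mu(B_j)\le2^{1-j}$. Put $n_{j+1}=\max\{n_j+1,N(i)\}$.

For $n\ge n_{j+1}$, the substitution $h=s^{-1}g$ gives
\begin{align*}
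\sum_{g\in F_n}\one_{V\setminus B_j}(gx)
&\le\frac2{|F_i|}\sum_{g\in F_n}\sum_{s\in F_i}\one_V(gx)\one_\Gamma(s^{-1}gx)\\
&\le2\sum_{h\in F_i^{-1}F_n}\one_\Gamma(hx)\,M_i\one_V(hx)\le2\kappa\eta|F_n|.
\end{align*}
Put $W_j=B_j\cup(U_{n_{j+2}}\setminus U_{n_j})$. For $n_{j+1}\le n<n_{j+2}$ we have $U_n\subset(U_{n_j}\setminus B_j)\cup W_j$, and therefore
\[
M_n\one_{U_n}(x)\le2\kappa\eta+M^*\one_{W_j}(x).
\]
Each point belongs to at most two of the sets $U_{n_{j+2}}\setminus U_{n_j}$, so $\sum_j\mu(W_j)<\infty$. Lemma \ref{lem: solovay} finishes the proof.
\end{proof}

\section{Measure entropy; lower bound for complexity}\label{sec: lower}

We keep the notation of Subsection \ref{subsec: order}. Ergodicity is not needed until Proposition \ref{prop: lower}.

\begin{lem}\label{lem: lower sandwich}
For every pattern $t\in A^F$ we have $\int_{[t]}2^{\Sigma_F\varphi_\infty}\,d\mu\le1$.
\end{lem}
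\begin{proof}
Fix $\omega$, and list $F$ as $g_1,\dots,g_r$ by increasing labels. Let $\mathcal B_i$ be the $\sigma$-algebra generated by all coordinates of $x$ whose labels are less than $\omega(g_i)$. Put
\[
R_i=\frac{\one_{\{x(g_i)=t(g_i)\}}}{\mu(x(g_i)=t(g_i)\mid\mathcal B_i)},
\]
with $0/0=0$. Then $\expect(R_i\mid\mathcal B_i)\le1$, and $R_1,\dots,R_{i-1}$ are $\mathcal B_i$-measurable. Hence
\[
\int_{[t]}\prod_{g\in F}p_\infty(gx,g\omega)^{-1}\,d\mu(x)=\int R_1\cdots R_r\,d\mu\le1.
\]
Now integrate over $\omega$. By Jensen's inequality, the mean of the product is at least $2^{\Sigma_F\varphi_\infty(x)}$.
\end{proof}

Let $\orc$ compute $\mu$. Using $\orc$, we can compute local functions $f_m$ with rational values in $[0,b]$ such that
\[
\|f_m-\varphi_m\|_2\le2^{-m}.
\]
Indeed, the value of $\varphi_m$ on a pattern in $A^{L_m}$ of positive measure is computable from $\mu$. We enumerate such patterns until their total measure is close enough to $1$, approximate $\varphi_m$ on them, and put $f_m=0$ elsewhere. Then $f_m\to\varphi_\infty$ a.e. By Lemma \ref{lem: lower sandwich} and bounded convergence, for each $F$ a search finds $m(F)\ge|F|$ such that
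\begin{equation}\label{eq: mF}
\int_{[t]}2^{\Sigma_Ff_{m(F)}}\,d\mu<2\quad\text{for all }t\in A^F.
\end{equation}

\begin{prop}\label{prop: lower}
Under the hypotheses of Theorem \ref{thm: random},
\[
\liminf_{n\to\infty}\frac{K^\orc(x_{F_n})}{|F_n|}\ge\h(\mu).
\]
\end{prop}
\begin{proof}
The function $\tau(y)=\sum_F2^{\Sigma_Ff_{m(F)}(y)-K^\orc(y_F)}$ is lower semicomputable relative to $\orc$. By \eqref{eq: mF}, its integral is at most $2\sum_t2^{-K^\orc(t)}\le2$. So $\tau(x)<\infty$, and
\[
K^\orc(x_F)\ge\Sigma_Ff_{m(F)}(x)-O(1)
\]
uniformly in $F$.

Take a rational $\eta>0$. By Lemma \ref{lem: phi}, we can fix $k$ so large that $\int f_k\,d\mu\ge\h(\mu)-2\rho$ and the set $\bigcup_{m\ge k}\{f_m<f_k-\rho\}$ has measure less than $\eta$. Let $U_n$ be the part of this union with $m\le\max_{i\le n}m(F_i)$. For large $n$ we have $m(F_n)\ge k$, and hence
\[
f_{m(F_n)}\ge f_k-\rho-b\one_{U_n}.
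\]
By Lemmas \ref{lem: generic} and \ref{lem: diagonal}, the lower limit in the statement is at least $\h(\mu)-3\rho-2\kappa\eta b$. Let $\eta\to0$ and then $b\to\infty$.
\end{proof}

\section{Measure entropy; upper bound for complexity}

\begin{lem}\label{lem: upper sandwich}
Let $m$ and $F$ be finite, and put $F^\circ=\{g\in F:L_mg\subset F\}$. Then $\Sigma_{F^\circ}\varphi_m$ depends only on the coordinates in $F$, and
\[
\sum_{t\in A^F}2^{-\Sigma_{F^\circ}\varphi_m(t)}\le|A|^{|F\setminus F^\circ|}\,2^{\rho|F|}.
\]
\end{lem}
\begin{proof}
By Jensen's inequality,
\[
2^{-\Sigma_{F^\circ}\varphi_m(x)}\le\expect_\omega\prod_{g\in F^\circ}\max\{2^{-b},p_m(gx,g\omega)\}.
\]
Fix $\omega$. The factor indexed by $g$ depends only on $x(g)$ and on coordinates in $F$ with smaller labels. Sum over the letters $x(g)$, $g\in F$, in decreasing order of labels. Each $g\in F^\circ$ contributes a factor at most $1+2^{-b}|A|\le2^\rho$, and each other $g$ contributes $|A|$.
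\end{proof}

\begin{prop}\label{prop: upper}
Let $\F$ be modest, and let $x\in A^G$ be any point for which $\mu_x$ exists. Then $\uacf(x)\le\h(\mu_x)$.
\end{prop}
\begin{proof}
The measure $\mu_x$ is invariant by the F\o lner property. Form the functions $\varphi_m$ for this measure, and fix $m$ with $\int\varphi_m\,d\mu_x\le\h(\mu_x)+\rho$. Choose a function $\psi$ of the coordinates in $L_m$, with rational values, such that $\varphi_m\le\psi\le\varphi_m+\rho$. Since $\psi$ is a finite object, Lemma \ref{lem: upper sandwich} and \eqref{eq: coding} give, without any oracle,
\[
K(x_F)\le K(F)+\Sigma_F\psi(x)+|F\setminus F^\circ|\log|A|+\rho|F|+O(1).
\]
Hence $\uacf(x)\le\int\psi\,d\mu_x+\rho\le\h(\mu_x)+3\rho$. Let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: random}]
Lemma \ref{lem: generic} and Proposition \ref{prop: upper} give $\uacf(x)\le\h(\mu)$. Since $K^\orc\le K+O(1)$, Proposition \ref{prop: lower} shows that both $K(x_{F_n})/|F_n|$ and $K^\orc(x_{F_n})/|F_n|$ tend to $\h(\mu)$. By \eqref{eq: levin} and modesty, so does $I_{F_n}(x)/|F_n|$.
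\end{proof}

\section{Topological entropy; necessity of the Tauberian condition}

The following construction uses random translates, as in Sawyer's maximal principle \cite{Sa66}. We also patch the places missed by the translates, so that the conclusion holds at every point of a subshift.

\begin{prop}\label{prop: necessity}
Let $\F$ be modest and not Tauberian. There are a finite set $A$, a subshift $X\subset A^G$ and an ergodic measure $\mu$ on $X$ such that
\[
\sup_{x\in X}\lacf(x)<\h(\mu)\le\h^{top}(X).
\]
If $\F$ is computable, then $\mu$ can be taken computable.
\end{prop}
\begin{proof}
Fix a rational $\eps\in(0,1)$ for which no constant $c(\eps)$ exists. Let $k\ge1$ and $\eta_k=2^{-k-2}\eps$. The indices $n<k$ contribute at most $|E|\sum_{n<k}|F_n|$ elements to the left side of \eqref{eq: tauberian}. So there are non-empty finite sets $E,B\subset G$ with
\[
|F_k|\exp(-\eta_k|B|/|E|)<\eta_k,
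\]
and indices $n(g)\ge k$ for $g\in B$, such that $|F_{n(g)}g\cap E|>\eps|F_{n(g)}|$. Put $\mathcal N_k=\{k\}\cup\{n(g):g\in B\}$.

Let $Y\subset G$ contain each element independently with probability $p=\eta_k/|E|$, and put
\[
Z_k=EY\cup F_k(G\setminus BY).
\]
Then $\prob(1_G\in Z_k)\le p|E|+|F_k|(1-p)^{|B|}\le2\eta_k$. For every $h\in G$ there is $n\in\mathcal N_k$ with $|F_nh\cap Z_k|\ge\eps|F_n|$. Indeed, if $h=gy$ with $g\in B$ and $y\in Y$, take $n=n(g)$; otherwise take $n=k$.

Do this independently for all $k$, and let $Z=\bigcup_kZ_k$. Then $\prob(1_G\in Z)\le\eps/2$. Fix an integer $r>2/\eps$, and let $A=\{*\}\cup\{0,1\}^r$. Write $*$ on $Z$, and independent uniform letters from $\{0,1\}^r$ elsewhere. The law $\mu$ of this configuration is a factor of a Bernoulli action, so it is ergodic. Conditioning on $Z$ shows that $\h(\mu)\ge(1-\eps/2)r$.

Let $X$ be the set of $x$ such that for all $k$ and $h$ there is $n\in\mathcal N_k$ for which $x$ has at least $\eps|F_n|$ stars in $F_nh$. The sets $\mathcal N_k$ are finite, so $X$ is a subshift, and $\mu(X)=1$. Every $x\in X$ has at least $\eps|F_n|$ stars in $F_n$ for infinitely many $n$. Describing $F_n$, then the positions of the stars, and then the other letters, we get
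\[
\lacf(x)\le1+(1-\eps)r<(1-\eps/2)r.
\]

If $\F$ is computable, the data for each $k$ can be found by search. The event $g\in Z_k$ depends on finitely many coin tosses with rational biases, and $\prob(g\in\bigcup_{k>j}Z_k)\le2^{-j}$. Hence $\mu$ is computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Almost every point is random relative to a given oracle, so Theorem \ref{thm: random} shows that (1) implies (2). Applying (2) to an ergodic measure of maximal entropy gives (3). Assume (3). For the one-point subshift it says that $\F$ is modest. Then $\F$ is Tauberian by Proposition \ref{prop: necessity}.
\end{proof}

The other assertions of \cite[Theorem 1.1]{A18} also hold under (1). For any $x\in X$, pass to a subsequence which realizes $\uacf(x)$ and along which the empirical measures converge. Proposition \ref{prop: upper} then gives $\uacf(x)\le\h^{top}(X)$. So if $\h^{top}(X)=0$, every point of $X$ can serve as $y$. Otherwise an ergodic measure of maximal entropy has no atoms, and there is a continuum of such points.

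\begin{proof}[Proof of Corollary \ref{cor: smb}]
Passing to the process generated by the partition, we may consider only measures on $A^G$. All the arguments above relativize. Relative to an oracle computing the group and the sequence, $C(F_n)\le\log n+O(1)$, so the sequence is modest. If it is Tauberian, Theorem \ref{thm: random} gives $I_{F_n}/|F_n|\to\h(\mu)$ a.e. If it is not, Proposition \ref{prop: necessity} and \eqref{eq: levin} give an ergodic $\mu$ with $\liminf_nI_{F_n}/|F_n|<\h(\mu)$ a.e.
\end{proof}

\begin{prop}\label{prop: oracle needed}
There is a computable ergodic measure $\mu$ on some $A^G$ with the following property. For every Martin-L\"of random $x$ there is a modest tempered F\o lner sequence $\F$ such that $\uacf(x)<\h(\mu)$.
\end{prop}
\begin{proof}
A search yields a computable F\o lner sequence $(S_k)$ with $|S_k|\ge k$. List all the sets $S_kg$, where $g$ is among the first $k|S_k|$ elements of $G$. This is a computable F\o lner sequence, and it is modest since $C(S_kg)=O(\log|S_k|)$. Taking $E=S_k$ in \eqref{eq: tauberian} shows that it is not Tauberian. Apply Proposition \ref{prop: necessity}. A random $x$ lies in the support of $\mu$, hence in $X$. Choose a subsequence realizing its lower asymptotic complexity, and then a tempered subsequence of that one \cite[Proposition 1.4]{L01}.
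\end{proof}

\section{Non-ergodic measures; existence of the limit}

In this section we prove Theorem \ref{thm: nonergodic}. The inequality in it is Proposition \ref{prop: upper}. The set of $x$ for which $\mu_x$ exists and both complexities equal $\h(\mu_x)$ is Borel. It has full measure for each ergodic measure by Theorem \ref{thm: random} and Lemma \ref{lem: generic}, and hence for each invariant measure. In view of \eqref{eq: levin}, it remains to prove that at random points the empirical measures and the numbers
\[
a_n(x)=I_{F_n}(x)/|F_n|
\]
converge. We compare $a_n$ with the information per site in the cells of nested random partitions of $G$, which is almost a reversed submartingale.

Deleting repetitions, we may assume that the sets $F_n$ are distinct. Fix $b$, and let $\rho$, $\varphi_m$, $f_m$ and $m(F)$ be as in Section \ref{sec: lower}. Since $K(F_n)\le\rho|F_n|$ for large $n$, we have $\sum_n2^{-\rho|F_n|}<\infty$.

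\subsection{Scales and random partitions}
Put $m_1=2$ and $n_0=0$. Given $m_j$, put $D_j=L_{m_j}$ and choose computably, in this order:
\begin{enumerate}
\item[(a)] a non-empty finite set $S_j$ with $\sum_{g\in D_j}|g^{-1}S_j\triangle S_j|\le2^{-j-1}|S_j|$;
\item[(b)] an index $n_j>n_{j-1}$ such that, for $n\ge n_j$, all but at most $2^{-j}|F_n|$ elements $g\in F_n$ satisfy $(D_j\cup S_jS_j^{-1})g\subset F_n$;
\item[(c)] a number $m_{j+1}\ge2m_j$ such that $F\subset L_{m_{j+1}}$ and $m(F)\le m_{j+1}$ whenever $F=F_n$ with $n<n_j$, or $\varnothing\ne F\subset S_jS_j^{-1}$.
\end{enumerate}
The {\em $j$-th block} is the set of indices $n_j\le n<n_{j+1}$. For $n$ in this block we have $F_n\subset D_{j+2}$ and $m_j\le|F_n|\le m(F_n)\le m_{j+2}$.

The partitions come from the minimal label construction familiar from randomized rounding, cf.\ \cite{KT02}. Let $\theta=(\theta_i(g))_{i\ge1,\,g\in G}$ be independent uniform labels, independent of $x$. The group acts on the pairs $(x,\theta)$ essentially freely and preserves their law $\prob$. Let $c_i(g)$ be the element of $S_i^{-1}g$ with the least label $\theta_i$. Put $g$ and $g'$ in the same {\em $j$-cell} if $c_i(g)=c_i(g')$ for all $i\ge j$. The $j$-cell of $g$ lies in $S_jS_j^{-1}g$, and each $(j+1)$-cell is a union of $j$-cells.

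Let $Q_j$ be the $j$-cell of $1_G$. The probability that $c_i(g)\ne c_i(1_G)$ is at most $|g^{-1}S_i\triangle S_i|/|S_i|$. Thus
\begin{equation}\label{eq: cells large}
\prob(D_j\not\subset Q_j)\le2^{-j},\qquad|D_j|\ge2^j.
\end{equation}
The sets $\{(gx,g\theta):g\in Q_j\}$ are the classes of a finite measure preserving equivalence relation. So the operator
\[
\expect_jf(x,\theta)=\frac1{|Q_j|}\sum_{g\in Q_j}f(gx,g\theta)
\]
is the conditional expectation on the $\sigma$-algebra of sets saturated for this relation. These $\sigma$-algebras decrease with $j$.

We say that a sequence of assertions indexed by $j$ holds {\em summably} if the probabilities of their failure have a finite sum. Inequality \eqref{eq: maximal} and Markov's inequality give the following rule for uniformly bounded functions $w_j\ge0$ and constants $0\le u<v$:
\begin{equation}\label{eq: rule}
w_j\le u\text{ summably}\quad\Longrightarrow\quad M^*w_j\le v\text{ and }\expect_jw_j\le v\text{ summably}.
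\end{equation}

\subsection{Comparison with a reversed submartingale}
Put $Y_j=I_{Q_j}(x)/|Q_j|$.

\begin{lem}\label{lem: crossings}
The sequence $(Y_j)$ has a finite expected number of crossings of any non-degenerate interval $[u,v]$.
\end{lem}
\begin{proof}
We have $\expect Y_j\le\log|A|$ and, by invariance of $\mu$, $\expect_jY_j=Y_j$. Also $\expect_{j+1}Y_j=|Q_{j+1}|^{-1}\sum_QI_Q(x)$, where $Q$ runs over the $j$-cells in $Q_{j+1}$. The product of the marginals of $\mu$ on these cells is a probability measure. So for fixed $\theta$,
\[
\int2^{I_{Q_{j+1}}-\sum_QI_Q}\,d\mu\le1.
\]
Put $e_j=(Y_{j+1}-\expect_{j+1}Y_j)_+$. Since $s_+\le2^s$, we get $\expect e_j\le\expect|Q_{j+1}|^{-1}$, which is summable by \eqref{eq: cells large}.

Now $\expect_{j+1}(Y_j-u)_+\ge(Y_{j+1}-u)_+-e_j$. Doob's upcrossing argument therefore bounds the expected number of upcrossings by $Y_k,Y_{k-1},\dots,Y_1$ by
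\[
\frac{\expect(Y_1-u)_++\sum_j\expect e_j}{v-u},
\]
uniformly in $k$. The numbers of upcrossings and downcrossings differ by at most one.
\end{proof}

\begin{lem}\label{lem: comparison}
Summably, $|a_n-Y_{j+2}|\le15\rho$ for all $n$ in the $j$-th block.
\end{lem}
\begin{proof}
We first show that, summably,
\begin{equation}\label{eq: sandwich}
\big|I_F/|F|-M_F\varphi_{m_j}\big|\le3\rho
\end{equation}
for $F=Q_j$ and for all $F=F_n$ with $n$ in the $j$-th block. For a fixed $F$, inequality \eqref{eq: mF} and Lemma \ref{lem: upper sandwich} with $m=m_j$ give
\[
\int2^{\Sigma_Ff_{m(F)}-I_F}\,d\mu\le2,\qquad
\int2^{I_F-\Sigma_{F^\circ}\varphi_{m_j}}\,d\mu\le|A|^{|F\setminus F^\circ|}2^{\rho|F|}.
\]
By Markov's inequality, outside a set of measure $3\cdot2^{-\rho|F|}$,
\[
M_Ff_{m(F)}-\rho\le\frac{I_F}{|F|}\le M_F\varphi_{m_j}+2\rho+\frac{|F\setminus F^\circ|}{|F|}\log|A|.
\]
For $F=Q_j$ we apply this with $\theta$ fixed. The exceptional probabilities have a finite sum, because $\sum_n2^{-\rho|F_n|}$ and $\sum_j\expect\,2^{-\rho|Q_j|}$ are finite.

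The ratio $|F\setminus F^\circ|/|F|$ is at most $2^{-j}$ for $F=F_n$. For $F=Q_j$ it equals $\expect_j\one_{\{D_j\not\subset Q_j\}}$, whose mean is at most $2^{-j}$. So the last term is summably at most $\rho$.

By (c) and \eqref{eq: cells large}, summably $m_j\le m(F)\le m_{j+2}$ for all our sets $F$. Put $o_j=\max_{m_j\le m\le m_{j+2}}|f_m-\varphi_{m_j}|$. By \eqref{eq: oscillation} and the choice of $f_m$, we have $\sum_j\|o_j\|_2^2<\infty$. So $o_j\le\rho/2$ summably, and \eqref{eq: rule} gives $M_Fo_j\le\rho$ summably. This proves \eqref{eq: sandwich}.

Put $\psi_j=\expect_j\varphi_{m_j}$, a function with values in $[0,b]$. By \eqref{eq: sandwich}, summably $|\psi_j-Y_j|\le3\rho$, and in particular $Y_j\le b+3\rho$. A jump of size more than $\rho/2$ inside $[0,b+3\rho]$ crosses one of finitely many fixed intervals of length $\rho/4$. So Lemma \ref{lem: crossings} shows that $|Y_j-Y_{j+1}|\le\rho/2$ summably. Hence summably $|\psi_j-\psi_{j+2}|\le7\rho$ and, by \eqref{eq: rule},
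\[
M^*|\psi_j-\psi_{j+2}|\le8\rho.
\]

Let $n$ be in the $j$-th block. The sums of $\varphi_{m_j}$ and of $\psi_j$ over any $j$-cell agree. So (b) gives $|M_n\varphi_{m_j}-M_n\psi_j|\le2^{-j}b$, which is at most $\rho$ for large $j$. Also $M_n\psi_{j+2}=\psi_{j+2}$ whenever $D_{j+2}\subset Q_{j+2}$. Thus the successive differences in the chain
\[
a_n,\quad M_n\varphi_{m_j},\quad M_n\psi_j,\quad M_n\psi_{j+2},\quad Y_{j+2}
\]
are summably bounded by $3\rho$, $\rho$, $8\rho$ and $3\rho$, for the whole block at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonergodic}]
Suppose that $x$ is random and
\[
\liminf_na_n(x)<u<v<\limsup_na_n(x)
\]
with $u,v$ rational. Choose $b$ so that $30\rho<v-u$. Let $\tau(y)$ be the supremum of those $r$ for which there are indices $i_1<\dots<i_{2r}$, in pairwise distinct blocks, with $a_{i_{2k-1}}(y)<u$ and $a_{i_{2k}}(y)>v$ for all $k\le r$. The blocks are computable, so $\tau$ is lower semicomputable.

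The value of $\tau$ is at most the number of crossings of $[u+15\rho,v-15\rho]$ by $(Y_j)$ plus the number of blocks in which the inequality of Lemma \ref{lem: comparison} fails. Both numbers have finite means, so $\tau$ is integrable. But the blocks are finite, so $\tau(x)=\infty$, a contradiction. Thus $a_n(x)$ converges.

For the empirical measures, let $f$ be the indicator of a cylinder. Repeat the argument with $a_n=M_nf$, with $f$ in place of $\varphi_{m_j}$, and with $Y_j=\psi_j=\expect_jf$. Now $(Y_j)$ is a bounded reversed martingale, and the analogue of \eqref{eq: sandwich} is trivial. So $M_nf(x)$ converges.
\end{proof}

\section{Non-ergodic measures; a counterexample}

In this section we prove Theorem \ref{thm: counterexample}. The point $x$ will have arbitrarily long intervals around the origin which are concatenations of powers $w^r$, so its complexity is small. Most of each such interval will be occupied by powers of very long random words $w$, so the repetitions leave almost no trace in $\mu_x$. The difficulty is to make such a point random. We use cutting and stacking, which was applied to randomness tests in \cite{FT14} among other places, and drive it by a recursive procedure that cannot terminate.

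We may assume that $\eps\in(0,1)$ is rational. Put $\lambda_n=2^{-n}\eps$ and $v_n=\lambda_1\cdots\lambda_n$, with $v_0=1$. For $n\ge0$ let $q_n\ge1$ be the least integer with $(1-\lambda_{n+1})^{q_n}\le2^{-n-2}$. Fix an integer $r\ge2/\eps$. Fix $\ell_0$ such that every integer $\ell\ge\ell_0$ has a self-delimiting code of length at most $\eps\ell/2$. We write $|V|$ for the Lebesgue measure of $V\subset[0,1]$. Fix an effectively open set $T\subset[0,1]$ with $|T|<1/2$ which contains all non-random reals. Let $T_s$ be the union of the first $s$ rational intervals enumerated into $T$.

\subsection{The procedure}
A {\em column} is a finite list of disjoint rational intervals of equal length, called levels. The map $\sigma$ translates each level onto the next one. We may cut a column lengthwise into rational portions, and stack columns of equal width, which extends $\sigma$. Any finite union of columns can be stacked into one column, after cutting to a common width.

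Initially $[0,1)$ is a single column of height $\ell_0$, called {\em blank}. A {\em context} is a list $c=((W_1,d_1),\dots,(W_n,d_n))$ of sets and non-negative integers. Put $V(c)=W_1\cap\dots\cap W_n$ and $V(\varnothing)=[0,1)$. Each $W_i$ will be a single column when it enters a context. To {\em draw} from $W_i$, or from the blank column, means to cut a portion off its not yet drawn part.

The procedure $\Call(c,d,m)$ takes a context of length $n$, an integer $d\ge0$ and a rational $m>0$. If it terminates, it returns a union of columns of measure $m$. Every call begins by cutting each existing column into two equal portions and stacking one on the other. The {\em stage} is the number of calls begun so far, so at stage $s$ all heights are at least $2^s\ell_0$. The call then proceeds as follows.
\begin{enumerate}
\item If $d=0$ and $n=0$, draw measure $m$ from the blank column. Cut it into $r$ equal portions, called {\em copies}, stack them, and return the result. An orbit segment running through this column is a {\em repeating segment}. Points of such a segment occupying the same position in their copies are {\em twins}.
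\item If $d=0$ and $n\ge1$, draw measure $\lambda_nm$ from $W_n$. Return it together with the output of $\Call(c^-,d_n,(1-\lambda_n)m)$, where $c^-$ is $c$ without its last entry.
\item If $d\ge1$, let $W$ be the output of $\Call(c,d-1,\lambda_{n+1}m)$. Stack $W$ into one column, and append $(W,d-1)$ to $c$ to obtain $c^+$. Let $s$ be the current stage. If $V(c^+)\subset T_s$, return the output of $\Call(c^+,0,m)$. Otherwise return the output of $\Call(c^+,q_{n+1},m)$.
\end{enumerate}
We run $\Call(\varnothing,q_0,1)$.

The draws are always possible. To see this, allow a call $\Call(c,d,m)$ to draw
\[
m\lambda_i\prod_{i<k\le n}(1-\lambda_k)\ \text{ from }W_i,\qquad m\prod_{k\le n}(1-\lambda_k)\ \text{ from the blank column}.
\]
In each rule these allowances are exactly shared out between the direct draw and the subcalls. In rule (3) the second subcall is, in addition, allowed exactly the whole of $W$. So no call exceeds its allowances, and a terminating call exhausts them.

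It follows by induction that the output of a terminating call is precisely the material so drawn, and that it consists of repeating segments. Moreover,
\begin{equation}\label{eq: fresh}
\text{a fraction at least $1-\eps$ of the output was blank when the call began,}
\end{equation}
since $\prod_k(1-\lambda_k)\ge1-\eps$.

\begin{lem}\label{lem: covering}
If a call $\Call(c,d,m)$ with $c$ of length $n$ returns $R$, then
\[
|R\cap V(c)|=v_nm,\qquad|(R\cap V(c))\setminus T|\le\big(2^{-n-2}+(1-\lambda_{n+1})^d\big)v_nm.
\]
\end{lem}
\begin{proof}
We use induction on the order in which calls return. We prove at the same time that $R$ is a disjoint union of outputs of calls $\Call(c,0,\cdot)$, each being the given call or one made inside it.

Let $d=0$. Only the equality needs proof, and for $n=0$ it is trivial. For $n\ge1$, the set $W_n$ is an earlier output with context $c^-$, so $V(c)$ fills a fraction $v_{n-1}$ of it. Since $V(c)$ is a union of levels, the same is true of the portion drawn from $W_n$. The rest of $R$ is disjoint from $W_n$. Hence $|R\cap V(c)|=v_{n-1}\lambda_nm$.

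Let $d\ge1$. By induction applied to the second subcall, $R$ is a disjoint union of outputs of calls $\Call(c^+,0,\cdot)$. By rule (2), it is therefore the disjoint union of $W$ and of outputs of calls $\Call(c,d-1,\cdot)$ of total measure $(1-\lambda_{n+1})m$. The set $W$ is also an output of this kind. Induction now gives the assertion about the structure of $R$ and the equality.

The set $W\cap V(c)=V(c^+)$ is contained in $R$. Either it lies in $T$, or the second subcall had parameter $q_{n+1}$. In both cases $|V(c^+)\setminus T|\le2^{-n-2}v_{n+1}m$. Hence
\[
|(R\cap V(c))\setminus T|\le2^{-n-2}\lambda_{n+1}v_nm+\big(2^{-n-2}+(1-\lambda_{n+1})^{d-1}\big)(1-\lambda_{n+1})v_nm,
\]
which is the required bound.
\end{proof}

\begin{lem}\label{lem: path}
The initial call never terminates. There are a random real $z$ and outputs $W_1,W_2,\dots$ containing $z$, stacked into single columns at stages $s_1<s_2<\dots$, such that the call which returned $W_{k+1}$ began after $W_k$ was stacked.
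\end{lem}
\begin{proof}
If the initial call terminated, Lemma \ref{lem: covering} would give $|[0,1)\setminus T|\le1/2$, which is false. So there is an infinite chain of nested calls, none of which returns. Attach to each of them the tuple $(d_1,\dots,d_n,d)$. From one call of the chain to the next, the tuple changes in one of two ways. A positive last entry decreases by one, and a new entry may then be appended. A last entry equal to zero is deleted.

We claim that for each $k$ the length of the tuple is eventually greater than $k$. This is clear for $k=0$. Suppose that the length is at least $k$ from some point on. From then on the $k$-th entry never increases, and it decreases each time the length equals $k$. This can happen only finitely often, which proves the claim.

Thus the $k$-th entry $(W_k,d_k)$ of the context stabilizes for each $k$. When it is appended for the last time, at stage $s_k$, the preceding entries are already stable. The next call of the chain cannot have parameter $0$, since then the entry would be deleted at once. By rule (3), $V_k=W_1\cap\dots\cap W_k$ is not contained in $T_{s_k}$. The call which returned $W_{k+1}$ had $W_k$ in its context, so it began after $W_k$ was stacked.

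The non-empty compact sets $\overline{V_k}\setminus T_{s_k}$ decrease; let $z$ lie in all of them. Then $z\notin T$, so $z$ is random. In particular $z$ is irrational, and so it belongs to every $V_k$.
\end{proof}

\subsection{The measure and the point}
\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
At stage $s$, the points in the first or last $k$ levels of their columns have total measure at most $2k\cdot2^{-s}$. There are infinitely many stages. So $\sigma$ is an a.e.\ defined invertible measure preserving map, and the whole orbit of each random real is defined.

Identify the orbit of $y\in[0,1)$ with $\Z$. Each point lies in at most one repeating segment. If $i$ lies in one, let $\pi_y(i)$ be its twin in the copy nearest to $0$. Otherwise let $\pi_y(i)=i$. For a sequence $\xi\in\{0,1\}^\Z$ of fair coin tosses put
\[
\Phi(y,\xi)(i)=\xi(\pi_y(i)).
\]
Let $\mu$ be the law of $\Phi(y,\xi)$, where $y$ is uniform and independent of $\xi$. Given $y$, this sequence carries independent fair bits on the classes of twins. Hence $\mu$ is invariant.

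The map $\Phi$ is computable on a set of full measure. Indeed, run the construction until the orbit segment through the column of $y$ includes $i$. If $i$ already lies in a repeating segment, then $\pi_y(i)$ is known. If not, any repeating segment created later around $i$ has $0$ and $i$ in the same copy, so $\pi_y(i)=i$. Thus $\mu$ is computable.

Take $z$ from Lemma \ref{lem: path}. For almost every $\xi$ the pair $(z,\xi)$ is random, by van Lambalgen's theorem. Then $x=\Phi(z,\xi)$ is random for $\mu$, because an a.e.\ defined computable map sends random points to points random for the image measure (see \cite{SUV} for both facts).

List all intervals containing $0$ by increasing length. This F\o lner sequence is effective and modest, and it is Tauberian by the Hardy-Littlewood maximal inequality. By Theorem \ref{thm: nonergodic}, the asymptotic complexity of $x$ and the measure $\mu_x$ exist along it. So we may evaluate them along any intervals which contain $0$ and whose lengths tend to infinity. We use the orbit segments $J_k$ of $z$ through the columns $W_k$ at the moments of their stacking. Note that $|J_k|\ge2^k$.

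The interval $J_k$ is a concatenation of repeating segments. To describe $x$ on it, give $J_k$ and, for each segment, its length and the word on its first copy. This takes at most $(\eps/2+1/r)|J_k|+O(\log|J_k|)$ bits. Hence the asymptotic complexity of $x$ is at most $\eps$.

By \eqref{eq: fresh}, a fraction at least $1-\eps$ of $J_k$ is covered by copies of length at least $2^{s_{k-1}}$. Fix a binary word $w$ of length $l$. At least $(1-\eps-o(1))|J_k|$ windows of length $l$ lie inside these copies. With respect to $\xi$, each such window shows $w$ with probability $2^{-l}$, and it is independent of all but at most $rl^2$ of the others. So the number of these windows showing $w$ has variance $O(|J_k|)$. By Chebyshev's inequality and the Borel-Cantelli lemma, for almost every $\xi$,
\[
\mu_x[w]\ge(1-\eps)2^{-l}\quad\text{for all words }w.
\]
Therefore $\mu_x=(1-\eps)\beta+\eps\nu$, where $\beta$ is the uniform Bernoulli measure and $\nu$ is an invariant probability measure. Since entropy is affine, $\h(\mu_x)\ge1-\eps$.
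\end{proof}

\begin{thebibliography}{Hoy12}

\bibitem[AC88]{AC88} P. Algoet and T. Cover, \emph{A sandwich proof of the Shannon-McMillan-Breiman theorem}, Ann. Probab. 16 (1988), 899--909.

\bibitem[A18]{A18} A. Alpeev, \emph{Kolmogorov complexity and entropy of amenable group actions}, arXiv:1809.01634.

\bibitem[Br83]{Br83} A. A. Brudno, \emph{Entropy and the complexity of the trajectories of a dynamical system}, Trans. Moscow Math. Soc. 2 (1983), 127--151.

\bibitem[D18]{D18} A. R. Day, \emph{Algorithmic randomness for amenable groups}, arXiv:1802.03831.

\bibitem[DH10]{DH10} R. Downey and D. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem[FT14]{FT14} J. Franklin and H. Towsner, \emph{Randomness and non-ergodic systems}, Mosc. Math. J. 14 (2014), 711--744.

\bibitem[Ga19]{Ga19} U. Gabor, \emph{Fluctuations of ergodic averages for amenable group actions}, arXiv:1902.07912.

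\bibitem[HP16]{HP16} P. Hagelstein and I. Parissis, \emph{H\"older continuity of Tauberian constants associated with discrete and ergodic strong maximal operators}, arXiv:1612.00822.

\bibitem[Hoc09]{Hoc09} M. Hochman, \emph{Upcrossing inequalities for stationary sequences and applications}, Ann. Probab. 37 (2009), 2135--2149.

\bibitem[Hoy12]{Hoy12} M. Hoyrup, \emph{The dimension of ergodic random sequences}, STACS 2012; arXiv:1107.1149.

\bibitem[KL16]{KL16} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem[Ki75]{Ki75} J. C. Kieffer, \emph{A generalized Shannon-McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975), 1031--1037.

\bibitem[KT02]{KT02} J. Kleinberg and \'E. Tardos, \emph{Approximation algorithms for classification problems with pairwise relationships}, J. ACM 49 (2002), 616--639.

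\bibitem[L01]{L01} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. 146 (2001), 259--295.

\bibitem[Mo15]{Mo15} N. Moriakov, \emph{Computable F\o lner monotilings and a theorem of Brudno I, II}, arXiv:1509.07858, arXiv:1510.03833.

\bibitem[Mo16]{Mo16} N. Moriakov, \emph{Hochman's upcrossing theorem for groups of polynomial growth}, preprint, 2016.

\bibitem[Mo17]{Mo17} N. Moriakov, \emph{On effective Birkhoff's ergodic theorem for computable actions of amenable groups}, arXiv:1701.06365.

\bibitem[Sa66]{Sa66} S. Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. 84 (1966), 157--174.

\bibitem[SUV]{SUV} A. Shen, V. Uspensky and N. Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness}, American Mathematical Society, 2017.

\bibitem[Si15]{Si15} S. G. Simpson, \emph{Symbolic dynamics: entropy = dimension = complexity}, Theory Comput. Syst. 56 (2015), 527--543.

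\bibitem[V98]{V98} V. V. V'yugin, \emph{Ergodic theorems for individual random sequences}, Theoret. Comput. Sci. 207 (1998), 343--361.

\end{thebibliography}

\end{document}
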